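\documentclass[nopreprintline]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{The sharp threshold and the critical window for a giant component in a random chord diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the intersection graph of a uniformly random chord diagram with $n$ chords and $m$ crossings. We show that its giant component appears at $m=\pi^{-2}n(\log n+3\log\log n)$, in a window whose width is of order $n$. Below the window, when $m/n\to\infty$, we find the size of the largest component asymptotically. Inside the window the component sizes, divided by $n$, converge to a state of the standard additive coalescent. Above the window, all the way to $m=\binom n2$, one component contains almost all the chords and almost all the crossings. Acan and Pittel stated that there is a component of linear size when $m/(n\log n)$ has a limit in $(0,2/\pi^2)$. Our results strengthen and extend this statement for limits above $1/\pi^2$, and disprove it for limits below $1/\pi^2$. We also extend their asymptotic formula for the number of diagrams from $m<(2/\pi^2)n\log n$ to $m=o(n^{3/2})$.
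\end{abstract}

\begin{keyword}
chord diagram \sep crossing \sep asymptotics \sep giant component \sep critical window

05C30 \sep 05C80 \sep 05A16 \sep 60C05
\end{keyword}
\end{frontmatter}

\section{Introduction}

Mark the points $1,\dots,2n$ clockwise on a circle and join them in pairs by $n$ chords. The result is a \emph{chord diagram} of size $n$. Its \emph{intersection graph} has a vertex for each chord and an edge for each pair of crossing chords. By a \emph{component} of a diagram we mean a component of this graph, and the \emph{size} of a component is its number of chords.

The number $T_{n,m}$ of diagrams with $n$ chords and $m$ crossings was determined, as an alternating sum, by Touchard~\cite{Touchard} and Riordan~\cite{Riordan}. Pilaud and Ru\'e~\cite{PR} studied diagrams with a fixed number of crossings. When the number of crossings is not prescribed, the components are well understood. Stein and Everett~\cite{SE} showed that a uniformly random diagram is connected with limiting probability $1/e$. Flajolet and Noy~\cite{FN} showed that it typically has one large component together with a Poisson number of isolated chords, and Acan~\cite{Acan} extended their results.

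Acan and Pittel~\cite{AP} began the study of a diagram chosen uniformly among the $T_{n,m}$ diagrams with given $n$ and $m$, and asked for which $m$ it has a giant component. Let $L_1\ge L_2\ge\cdots$ be its component sizes, padded with zeros, and let $M_1$ be the number of crossings in a largest component. They proved that $L_1=O(\log n)$ with high probability (whp) if $m\le n/14$. Their main theorem states that if $m/(n\log n)\to\alpha\in(0,2/\pi^2)$, then whp some component has almost all the crossings and a positive fraction of the chords. They left open the location of the threshold and the existence of a giant component for larger $m$. We know of no later progress on these questions.

In this paper we settle both. The transition is governed by the parameter
\begin{equation}\label{lambda}
\lambda=8n\prod_{j\ge1}(1-q^j)^6,\qquad q=\frac{m}{m+n}.
\end{equation}
Define $\omega=\omega(n)$ by
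\begin{equation}\label{omega}
m=\frac{n}{\pi^2}\bigl(\log n+3\log\log n+\omega\bigr).
\end{equation}
Then $\lambda\to\infty$ if $\omega\to-\infty$, $\lambda\to0$ if $\omega\to\infty$, and $\lambda\sim64\pi^{-3}e^{-\omega-\pi^2/2}$ if $\omega$ is bounded. We prove the following.
\begin{itemize}
\item If $\omega\to-\infty$ and $m/n\to\infty$, then whp $L_1\sim 2n(\log\lambda)/\lambda=o(n)$ (Theorem~\ref{thm:sub}). If $m=O(n)$, then whp $L_1=O(\log n)$ (Theorem~\ref{thm:linear}).
\item If $\omega$ has a finite limit, then $(L_1/n,L_2/n,\dots)$ converges in distribution to an explicit random sequence of positive numbers with sum $1$ (Theorem~\ref{thm:crit}).
\item If $\omega\to\infty$, with no upper restriction other than $m\le\binom n2$, then whp $L_1\sim n$ and $M_1\sim m$ (Theorems~\ref{thm:super} and~\ref{thm:cross}).
\end{itemize}

The first of these statements contradicts the main theorem of \cite{AP} in half of its range. For $\alpha<1/\pi^2$ it gives $L_1=n^{\pi^2\alpha+o(1)}$, so there is no giant component. The discrepancy comes from an error in the proof of \cite[Lemma 4.2]{AP}, which we describe after Corollary~\ref{cor:main}.

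Two other questions raised in \cite{AP} are answered along the way. The asymptotic formula for $T_{n,m}$ obtained there for $m<(2/\pi^2)n\log n$, whose extension to $m=\Theta(n\log n)$ was posed as an open problem, holds for all $m=o(n^{3/2})$ (Theorem~\ref{thm:count}). It was also conjectured there that the second largest component becomes bounded around $m=n^{3/2}$. We show that, for each fixed $k\ge2$, it drops below size $k$ around $m=n^{1+1/k}$ (Theorem~\ref{thm:second}).

Like \cite{AP}, we start from the Touchard--Riordan formula, the identities of Jacobi and Freiman, and the decomposition of a diagram along the component of a given point. We also use the integral form of the Touchard--Riordan formula due to Ismail, Stanton and Viennot~\cite{ISV}. The components form a weighted non-crossing partition of the kind studied by Kortchemski and Marzouk~\cite{KM}, and by Lehner~\cite{Lehner} the weights are the free cumulants of the $q$-Gaussian law. Anshelevich, Belinschi, Bo\.zejko and Lehner~\cite{ABBL} studied this law by continuing Touchard's series to a second sheet, and our saddle point for connected diagrams lies on that sheet. Reading off component sizes from coefficients of large powers is a standard method, see Banderier et al.~\cite{BFSS}. The limit law in the window is that of Aldous and Pitman~\cite{AlP}; Chassaing and Louchard~\cite{CL} found the same law for parking blocks. Above the window we argue differently. In place of the monotone coupling sought in \cite{AP}, we prove a comparison between two distributions on Dyck paths by means of the FKG inequality~\cite{FKG}.

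Section~\ref{sec:count} contains the asymptotic formulas for $T_{n,m}$ and for the coefficients of large powers of its generating function. In Section~\ref{sec:bounds} we bound the probability that the diagram can be cut at a given place. In Section~\ref{sec:large} we prove the results on components, and Section~\ref{sec:concl} lists some open problems.

\section{Counting chord diagrams and sequences of diagrams}\label{sec:count}

Let $T_n(x)=\sum_mT_{n,m}x^m$, with $T_0(x)=1$, and let $T(x,y)=\sum_nT_n(x)y^n$. Write $C_n=\frac1{n+1}\binom{2n}{n}$, $J(j)=\binom{j+1}{2}$, and
\[
\eps(x)=\prod_{j\ge1}(1-x^j)^3,\qquad |x|<1 .
\]
Throughout the paper $1\le m\le\binom n2$ and
\[
q=\frac m{m+n}=e^{-t},\qquad \eps=\eps(q),\qquad \lambda=8n\eps^2 .
\]
The letter $c$ denotes a positive constant that may change from line to line, and $(a)_r$ is the falling factorial.

We need the following classical facts, valid for $|x|<1$. The Touchard--Riordan formula \cite{Touchard,Riordan} is
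\begin{equation}\label{TR}
(1-x)^kT_k(x)=\sum_{j\ge0}(-1)^jx^{J(j)}\left[\binom{2k}{k-j}-\binom{2k}{k-j-1}\right].
\end{equation}
Its generating function form is $T(x,(1-x)y)=C(y)\sum_jx^{J(j)}(1-C(y))^j$, where $C(y)=\sum_n C_ny^n$. For $y=1/(4\cosh^2u)$ and $\re u$ large we have $C(y)=1+e^{-2u}$, so
\begin{equation}\label{Tou}
T\Bigl(x,\frac{1-x}{4\cosh^2u}\Bigr)=F_x(u):=2\cosh u\sum_{j\ge0}(-1)^jx^{J(j)}e^{-(2j+1)u}.
\end{equation}
The function $F_x$ is entire and has period $\pi i$. Jacobi's triple product identity \cite{AAR} can be written as
\begin{equation}\label{Jac}
\begin{gathered}
\sum_{j\ge0}(-1)^jx^{J(j)}\sin\bigl((2j+1)\phi\bigr)=\eps(x)\,\Pi_x(\phi)\sin\phi,\\
\Pi_x(\phi):=\prod_{j\ge1}\Bigl(1+\frac{4x^j\sin^2\phi}{(1-x^j)^2}\Bigr).
\end{gathered}
\end{equation}
Differentiating at $\phi=0$, we get
\begin{equation}\label{F'}
F_x'(0)=-2\eps(x).
\end{equation}
Finally, Freiman's formula \cite[Sect.~2.7]{Post} says that, for $0<s\le1$,
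\begin{equation}\label{Fre}
\eps(e^{-s})=(2\pi/s)^{3/2}\exp\bigl(-\pi^2/(2s)+O(s)\bigr).
\end{equation}
For $m\ge n$ we have $1/t=m/n+1/2+O(n/m)$, and therefore
\begin{equation}\label{epsm}
\eps^2=\Bigl(\frac{2\pi m}{n}\Bigr)^{3}\exp\Bigl(-\frac{\pi^2m}{n}-\frac{\pi^2}{2}+O(n/m)\Bigr).
\end{equation}
Since $\lambda$ decreases with $m$, this proves the relations between $\lambda$ and $\omega$ stated after \eqref{omega}.

The bracket in \eqref{TR} equals $\frac4\pi\int_0^{\pi/2}(2\cos\phi)^{2k}\sin\phi\,\sin((2j+1)\phi)\,d\phi$. So \eqref{Jac} gives the formula of \cite{ISV},
\begin{equation}\label{int}
(1-x)^kT_k(x)=\eps(x)\,\frac4\pi\int_0^{\pi/2}(2\cos\phi)^{2k}\sin^2\phi\;\Pi_x(\phi)\,d\phi .
\end{equation}
Its advantage over \eqref{TR} is that the small factor $\eps(x)$ no longer arises from cancellation.

For $\rho\in(0,1)$ put $\gamma(\rho)=\sqrt\rho/(1-\rho)$. As $\gamma(e^{-s})=1/(2\sinh(s/2))$, we have $\gamma(\rho^j)\le\gamma(\rho)/j$, whence $\sum_j\gamma(\rho^j)^2\le\frac{\pi^2}6\gamma(\rho)^2$. Consequently, for $|x|=\rho$,
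\begin{gather}
|\Pi_x(\phi)-1|\le\exp\bigl(7\gamma(\rho)^2\phi^2\bigr)-1,\label{Pi}\\
\Bigl|\frac{x\eps'(x)}{\eps(x)}\Bigr|\le3\sum_{j\ge1}\frac{j\rho^j}{1-\rho^j}=3\sum_{j\ge1}\gamma(\rho^j)^2\le5\gamma(\rho)^2.\label{logder}
\end{gather}

\begin{Lemma}\label{lem:Tk}
Uniformly for $|x|=\rho\in(0,1)$ and $k\ge14\gamma(\rho)^2$,
\[
T_k(x)=C_k(1-x)^{-k}\eps(x)\bigl(1+O(\gamma(\rho)^2/k)\bigr).
\]
Moreover, $T_k(\rho)\ge C_k(1-\rho)^{-k}\eps(\rho)$ for all $k\ge0$.
\end{Lemma}

\begin{proof}
With $\Pi_x$ replaced by $1$, the right side of \eqref{int} is $\eps(x)C_k$. The second claim follows, because $\Pi_\rho\ge1$. By \eqref{Pi} and the inequalities $e^a-1\le ae^a$ and $\cos^2\phi\le e^{-\phi^2}$, the replacement changes the integral by at most
\[
4^k\cdot7\gamma(\rho)^2\int_0^\infty\phi^4e^{-k\phi^2/2}\,d\phi=O\bigl(C_k\gamma(\rho)^2/k\bigr).\qedhere
\]
\end{proof}

To extract the coefficient of $x^m$ we integrate over the circle $|x|=q$. Set $\gamma=\gamma(q)$ and $\sigma=\gamma\sqrt n$, so that $\gamma^2=m(m+n)/n^2$, and introduce
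\[
\chi(\theta)=\Bigl(\frac{1-q}{1-qe^{i\theta}}\Bigr)^ne^{-im\theta},\qquad|\theta|\le\pi .
\]
Then
\begin{equation}\label{chi}
|\chi(\theta)|=\bigl(1+4\gamma^2\sin^2(\theta/2)\bigr)^{-n/2}\le\exp\bigl(-c\min\{\sigma^2\theta^2,n\}\bigr),
\end{equation}
and, by Stirling's formula,
\begin{equation}\label{B}
B:=\frac1{2\pi}\int_{-\pi}^\pi\chi(\theta)\,d\theta=\binom{n+m-1}{n-1}q^m(1-q)^n=\Theta(1/\sigma).
\end{equation}
In particular $\int_{-\pi}^{\pi}|\chi(\theta)|\,d\theta=O(B)$.

\begin{Theorem}\label{thm:count}
If $m=o(n^{3/2})$, then
\[
T_{n,m}\sim\binom{n+m-1}{n-1}C_n\prod_{j\ge1}(1-q^j)^3 .
\]
\end{Theorem}

\begin{proof}
Here $\gamma^2=o(n)$. By Cauchy's formula and Lemma~\ref{lem:Tk},
\[
\frac{T_{n,m}\,q^m(1-q)^n}{C_n\eps}=\frac1{2\pi}\int_{-\pi}^\pi\chi(\theta)\,\frac{\eps(qe^{i\theta})}{\eps}\,(1+o(1))\,d\theta,
\]
with $o(1)$ uniform in $\theta$. Put $v=\sigma\theta$. By \eqref{logder}, $|\log(\eps(qe^{i\theta})/\eps)|\le5\gamma^2|\theta|$, and this is both $o(|v|)$ and $o(n)$. So, by \eqref{chi}, the range $|v|>\sqrt n$ contributes $O(e^{-cn})$ to this integral and to the one in \eqref{B}. On the range $|v|\le\sqrt n$ the two integrals differ by $o(1/\sigma)$, by \eqref{chi} and dominated convergence. Hence the right side is $B+o(1/\sigma)\sim B$.
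\end{proof}

The study of components requires the coefficients of $T^\ell$ for large positive and large negative $\ell$. We first show that, for $x$ near $1$, the function $F_x$ is nearly constant on
\[
\mathcal U=\{u:\re u\ge-\sqrt t,\ |\im u|\le1\}\cup\{u:\re u\ge1/2\}.
\]

\begin{Lemma}\label{lem:F}
Suppose $t\to0$. Uniformly for $x=e^{-\tau}$ with $|\tau-t|\le t^3$ and for $u\in\mathcal U$, each of $F_x(u)-1$, $F_x'(u)$ and $F_x''(u)$ is $O(\sqrt t)$.
\end{Lemma}

\begin{proof}
We write $x^{J(j)}$ as a Gaussian integral, a device also used in \cite{FN}. Let $\zeta=2\sqrt t+is$ with $s\in\mathbb R$, and $G(\zeta)=\sqrt{2/(\pi\tau)}\,e^{2\zeta^2/\tau}$. Then
\[
\int_{\mathbb R}G(\zeta)e^{-a\zeta}\,ds=e^{-a^2\tau/8}\quad(a\in\mathbb R),\qquad |G(\zeta)|=O\bigl(t^{-1/2}e^{-s^2/t}\bigr).
\]
Now $8J(j)=(2j+1)^2-1$, and $1/\cosh z=2\sum_{j\ge0}(-1)^je^{-(2j+1)z}$ uniformly for $\re z\ge\sqrt t$. Hence, for $u\in\mathcal U$,
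\begin{align*}
F_x(u)&=e^{\tau/8}\int_{\mathbb R}G(\zeta)\,\frac{\cosh u}{\cosh(u+\zeta)}\,ds\\
&=e^{\tau/8}+e^{\tau/8}\int_{\mathbb R}G(\zeta)\bigl[\cosh\zeta-1-\sinh\zeta\,\tanh(u+\zeta)\bigr]\,ds .
\end{align*}
Every point of $\mathcal U$ is at distance at least $1/2$ from the poles of $\tanh$. So for $|s|\le1/4$ the bracket and its first two derivatives in $u$ are $O(|\zeta|)$. For $|s|>1/4$ they are $O(t^{-3/2})$, since $\re(u+\zeta)\ge\sqrt t$. The bound on $|G|$ completes the proof.
\end{proof}

For integers $k\ge1$ and $\ell\ne0$, define
\begin{equation}\label{Q}
Q_{k,\ell}(x)=\frac1\ell\Bigl(\frac{1-x}4\Bigr)^kF_x(0)^{-\ell}\,[y^k]\,T(x,y)^\ell .
\end{equation}

\begin{Lemma}\label{lem:power}
Suppose $t\to0$, and fix $\delta>0$. The following estimates hold uniformly for $k\ge\delta\eps^{-2}$, $0<|\ell|\le k/\delta$ and $x=e^{-\tau}$.

$(i)$ If $|\tau-t|\le t^3$, then
\[
Q_{k,\ell}(x)=(1+o(1))\,\frac{\eps}{\sqrt\pi\,k^{3/2}}\exp\Bigl(-(1+o(1))\frac{\ell^2\eps^2}{k}\Bigr).
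\]

$(ii)$ If $|\tau-t|\le t^3/2$, then
\[
\log\frac{Q_{k,\ell}(x)}{Q_{k,\ell}(q)}=O\Bigl(\Bigl(1+\frac{\ell^2\eps^2}k\Bigr)\frac{|\tau-t|}{t^3}\Bigr).
\]
\end{Lemma}

\begin{proof}
$(i)$ By \eqref{Fre}, $\eps=o(\sqrt t)$, and so $k\to\infty$. By Lemma~\ref{lem:F}, the function $f=\log F_x$ is analytic on $\mathcal U$, and $f,f',f''=O(\sqrt t)$ there. By \eqref{logder}, $\eps(x)=(1+O(t))\eps$. So \eqref{F'} gives $f'(0)=-(2+o(1))\eps$.

Let $A$ be large. As $u$ goes from $A-\pi i/2$ to $A+\pi i/2$, the point $y=(1-x)/(4\cosh^2u)$ goes once clockwise around the origin. Applying Cauchy's formula to $\partial T^\ell/\partial y$ and using \eqref{Tou}, we obtain
\begin{equation}\label{Qint}
Q_{k,\ell}(x)=-\frac1{2\pi ik}\int f'(u)\,e^{\ell(f(u)-f(0))}\cosh^{2k}u\;du .
\end{equation}
For $u\in\mathcal U$ with $|\im u|\le1$ the integrand is $f'(u)e^{k\psi(u)}$, where
\[
\psi(u)=2\log\cosh u+\beta\bigl(f(u)-f(0)\bigr),\qquad\beta=\ell/k=O(1).
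\]
We have $\psi(0)=0$, $\psi'(0)=-(2+o(1))\beta\eps$, and $\psi''=2+o(1)$ on the disc $|u|\le\sqrt t$. Thus $|\psi'(u)-2u|<|2u|$ on the boundary of the disc. By Rouch\'e's theorem, $\psi'$ has a unique zero $u_*$ in the disc, and Taylor's formula gives
\begin{equation}\label{saddle}
u_*=(1+o(1))\beta\eps,\qquad\psi(u_*)=-(1+o(1))\beta^2\eps^2 .
\end{equation}
Let $a=\re u_*$. The integrand in \eqref{Qint} is analytic on $\mathcal U$ and has period $\pi i$. So we may integrate along the polygonal line with successive vertices
\[
\tfrac12-\tfrac{\pi i}2,\quad\tfrac12-i,\quad a-i,\quad a+i,\quad\tfrac12+i,\quad\tfrac12+\tfrac{\pi i}2 .
\]

On the middle segment write $u=u_*+iv$. There $\psi''(u)=2/\cos^2(\im u)+o(1)$. Hence $\psi(u)-\psi(u_*)$ has real part at most $-v^2/2$, and it equals $-(1+o(1))v^2$ when $v=o(1)$. Also $f'(u)=-(2+o(1))\eps+O(\sqrt t\,|v|)$. Substituting $v=v'/\sqrt k$ and using dominated convergence, we see that this segment contributes
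\[
\frac{e^{k\psi(u_*)}}{2\pi k}\Bigl((2+o(1))\eps\sqrt{\pi/k}+O(\sqrt t/k)\Bigr)=(1+o(1))\frac{\eps\,e^{k\psi(u_*)}}{\sqrt\pi\,k^{3/2}} .
\]
In the last step we used $k^{-1/2}=O(\eps)$. By the same bound and \eqref{saddle}, this contribution has modulus $e^{-o(k)}$.

On the other four segments,
\[
|\cosh u|^2=\sinh^2(\re u)+\cos^2(\im u)\le\sinh^2(1/2)+\cos^2(1)<0.6 .
\]
They contribute $O((0.6+o(1))^k)$, which is negligible. Now $(i)$ follows from \eqref{saddle}.

$(ii)$ By $(i)$, $Q_{k,\ell}(e^{-\tau})$ is analytic and has no zeros in the disc $|\tau-t|\le t^3$. So $\log(Q_{k,\ell}(e^{-\tau})/Q_{k,\ell}(q))$ has an analytic branch there that vanishes at the center. By $(i)$ again, its real part is $O(1+\ell^2\eps^2/k)$. The Borel--Carath\'eodory inequality gives the claim.
\end{proof}

\section{Bounds for the probability of a cut}\label{sec:bounds}

A set of cyclically consecutive points is a \emph{closed arc} if no chord joins it to its complement. Let $p_k$ be the probability that $\{1,\dots,2k\}$ is closed in the uniformly random diagram with $n$ chords and $m$ crossings. In this section we bound $p_k$ for all $m\ge2n$, including those $m$ for which we have no asymptotic formula for $T_{n,m}$.

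We use a classical encoding; compare \cite[Sect.~3]{AP}. For $0\le j\le2n$ let $S_j$ be the number of chords $(a,b)$ with $a\le j<b$. Then $S=(S_0,\dots,S_{2n})$ is a Dyck path. Let $h_1,\dots,h_n$ be the heights from which its down steps start. At the $i$-th down step one of $h_i$ open chords ends. Let $x_i\in\{0,\dots,h_i-1\}$ be the number of open chords that began later than this one. The diagrams with path $S$ correspond bijectively to such vectors $(x_1,\dots,x_n)$, and the number of crossings is $\sum_ix_i$. So their generating polynomial is
\[
W_x(S)=\prod_{i=1}^n[h_i]_x,\qquad[h]_x:=1+x+\dots+x^{h-1}.
\]
Dropping the constraints $x_i<h_i$ gives the bound of \cite[Lemma 3.2]{AP},
\begin{equation}\label{upper}
T_{n,m}\le C_n\binom{n+m-1}{n-1}.
\end{equation}

\begin{Lemma}\label{lem:fkg}
Let $n<m\le\binom n2$ and $\rho=1-n/m$. Then, for $1\le k<n$,
\[
p_k\le\frac{T_k(\rho)\,T_{n-k}(\rho)}{T_n(\rho)} .
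\]
\end{Lemma}

\begin{proof}
Let $W(S)=[x^m]W_x(S)$. We first show that $W(S)/W_\rho(S)$ is nondecreasing for the pointwise order on Dyck paths. It suffices to compare $S$ with a path $S'$ obtained by turning one valley into a peak. This raises one height $h_i=h\le n-1$ to $h+1$ and leaves the other heights unchanged.

Let $b_j=[x^j]\prod_{l\ne i}[h_l]_x$ be the number of admissible vectors $(x_l)_{l\ne i}$ with sum $j$. Lowering a positive coordinate by $1$ keeps a vector admissible. Therefore
\[
jb_j=\sum_{\text{sum}=j}\ \sum_{l\ne i}x_l\ \le\sum_{\text{sum}=j-1}\ \sum_{l\ne i}(x_l+1)=(j+n-2)\,b_{j-1},
\]
where the outer sums are over admissible vectors. For $j\ge m-h+1\ge m-n+2$ we have $j/(j+n-2)\ge\rho$, so $b_{j-1}\ge\rho b_j$. It follows that
\[
W(S)=\sum_{j=0}^{h-1}b_{m-j}\le\rho^{-h}[h]_\rho\,b_{m-h},
\]
and hence
\[
W(S')=W(S)+b_{m-h}\ge W(S)\,\frac{[h+1]_\rho}{[h]_\rho}=W(S)\,\frac{W_\rho(S')}{W_\rho(S)},
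\]
as required.

The Dyck paths form a finite distributive lattice under pointwise maximum and minimum. The difference of two paths $S,S''$ is even and changes by at most $2$ in a step. So during each step one of them stays weakly above the other. Thus $S\vee S''$ and $S\wedge S''$ together have the same steps, at the same heights, as $S$ and $S''$, and
\[
W_\rho(S\vee S'')\,W_\rho(S\wedge S'')=W_\rho(S)\,W_\rho(S'').
\]
The FKG inequality \cite{FKG} states that, for a probability measure with this property (or with $\ge$ in place of equality), a nondecreasing and a nonincreasing function have nonpositive covariance. Apply it to the measure $W_\rho/T_n(\rho)$, the function $W/W_\rho$ and the indicator of $\{S_{2k}=0\}$. We get
\[
p_k=\frac{\sum_{S:\,S_{2k}=0}W(S)}{\sum_SW(S)}\le\frac{\sum_{S:\,S_{2k}=0}W_\rho(S)}{T_n(\rho)}=\frac{T_k(\rho)\,T_{n-k}(\rho)}{T_n(\rho)}.\qedhere
\]
\end{proof}

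\begin{Lemma}\label{lem:cuts}
Fix an integer $j\ge1$ and $b\in\{0,1,2\}$. Uniformly for $2n\le m\le\binom n2$,
\[
\sum_{j\le k\le n/2}k^bp_k=O\Bigl((n/m)^j+\eps\sum_{k=1}^nk^{b-3/2}\Bigr).
\]
\end{Lemma}

\begin{proof}
Let $d=m/n$, $\rho=1-1/d$ and $a_k=(4d)^{-k}T_k(\rho)$. By Lemma~\ref{lem:fkg}, $p_k\le a_ka_{n-k}/a_n$. Both $1/t$ and $1/\log(1/\rho)$ equal $d+O(1)$, so $\eps(\rho)=\Theta(\eps)$ by \eqref{Fre}. Since $\gamma(\rho)\le d$, Lemma~\ref{lem:Tk} gives
\begin{equation}\label{plarge}
p_k=O(\eps k^{-3/2}),\qquad14d^2\le k\le n/2 .
\end{equation}

By \eqref{int}, $a_k=\ex[\xi^k]$ for some random variable $\xi\in[0,1]$. Hence $a_{k+1}/a_k$ is nondecreasing, and $a_ka_{n-k}$ is nonincreasing for $k\le n/2$. Also $a_{n-l}\le a_n^{1-l/n}$ by Jensen's inequality. Further, $a_n\ge4^{-n}C_n\eps(\rho)\ge e^{-O(n)}$, because $d\le n$. As $T_l(\rho)\le(2l-1)!!$, we obtain for each fixed $l\ge 1$
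\begin{equation}\label{psmall}
p_k\le\frac{a_la_{n-l}}{a_n}\le a_l\,a_n^{-l/n}=O(d^{-l}),\qquad l\le k\le n/2 .
\end{equation}
Use \eqref{psmall} with $l=j$ for $k<j+6$, and with $l=j+6$ for $j+6\le k<14d^2$. These terms add up to $O(d^{-j})$. For the remaining terms use \eqref{plarge}.
\end{proof}

\section{The Largest Component}\label{sec:large}

The $2\nu$ endpoints of a component of size $\nu$ divide the other points into $2\nu$ \emph{gaps}, some of which may be empty. Each gap is closed. Indeed, a chord joining two gaps would have endpoints of the component on both sides while crossing none of its chords, and the component would be disconnected.

Let $K_{\nu,\mu}$ be the number of connected diagrams with $\nu\ge1$ chords and $\mu$ crossings. Put $K_\nu(x)=\sum_\mu K_{\nu,\mu}x^\mu$ and
\[
K(x,w)=1+\sum_{\nu\ge1}K_\nu(x)w^\nu=1+w+xw^2+\cdots .
\]
A nonempty diagram consists of the component of the point $1$ and an arbitrary diagram in each of its gaps. This gives the known identity (see \cite[Sect.~4]{AP})
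\begin{equation}\label{TK}
T(x,y)=K\bigl(x,yT(x,y)^2\bigr).
\end{equation}
Thus $w=yT^2$ solves $w=yK(x,w)^2$. By Lagrange inversion, for $k\ge1$ and $2k+\ell\ne0$,
\begin{equation}\label{Lag}
[y^k]\,T(x,y)^\ell=\frac{\ell}{2k+\ell}\,[w^k]\,K(x,w)^{2k+\ell}.
\end{equation}
The case $k=\nu$, $\ell=1-2\nu$ reads
\begin{equation}\label{KQ}
K_\nu(x)=\Bigl(\frac4{1-x}\Bigr)^\nu F_x(0)^{1-2\nu}\,Q_{\nu,1-2\nu}(x).
\end{equation}

Introduce
\[
y_0=\frac{1-q}4,\qquad g=T(q,y_0),\qquad w_0=y_0g^2 .
\]
By \eqref{upper}, $1\le g\le C(1/4)=2$. So for $x=q$ the identity \eqref{Tou} extends to all real $u\ge0$, and $g=F_q(0)$. Since all coefficients are nonnegative, \eqref{TK} holds numerically for $x=q$ and $0\le y\le y_0$. In particular $K(q,w_0)=g$. Finally, set
\[
\kappa_{\nu,\mu}=g^{-1}K_{\nu,\mu}\,q^\mu w_0^\nu,\qquad\kappa_\nu=\sum_\mu\kappa_{\nu,\mu}=Q_{\nu,1-2\nu}(q).
\]
For $m\le n\log n$, Theorem~\ref{thm:count}, \eqref{epsm} and \eqref{B} give
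\begin{equation}\label{norm}
T_{n,m}\,q^my_0^n\sim\frac{B\eps}{\sqrt\pi\,n^{3/2}}\ge n^{-2-\pi^2/2-o(1)} .
\end{equation}

Let $X_{\nu,\mu}$ be the number of components of the random diagram with $\nu$ chords and $\mu$ crossings. Let $N(\nu_1,\dots,\nu_r)$ be the number of ordered $r$-tuples of distinct components with sizes $\nu_1,\dots,\nu_r$, and write $s=\nu_1+\dots+\nu_r$.

\begin{Lemma}\label{lem:exact}
We have
\begin{equation}\label{exact}
\ex[N(\nu_1,\dots,\nu_r)]=\frac{(2n)_{r-1}}{T_{n,m}}\,[x^mw^{n-s}]\,K(x,w)^{2n+1-r}\prod_{j=1}^rK_{\nu_j}(x).
\end{equation}
If $m\le n\log n$ and $n$ is large, then for all $\nu$ and $\mu$
\begin{equation}\label{crude}
\ex[X_{\nu,\mu}]\le n^7\kappa_{\nu,\mu}.
\end{equation}
\end{Lemma}

\begin{proof}
Give each component with parameters $(\nu,\mu)$ an additional weight $z_{\nu,\mu}$. Then \eqref{TK} and \eqref{Lag} remain true with $K_{\nu,\mu}$ replaced by $z_{\nu,\mu}K_{\nu,\mu}$. So the diagrams with parameters $(n,m)$ have total weight
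\[
\frac1{2n+1}\,[x^mw^n]\Bigl(1+\sum_{\nu,\mu}z_{\nu,\mu}K_{\nu,\mu}x^\mu w^\nu\Bigr)^{2n+1}.
\]
Differentiating $r$ times in the $z$'s at $z\equiv1$ and summing over the numbers of crossings gives \eqref{exact}. A single differentiation gives
\begin{align*}
T_{n,m}\,\ex[X_{\nu,\mu}]&=K_{\nu,\mu}\,[x^{m-\mu}w^{n-\nu}]\,K(x,w)^{2n}\\
&\le K_{\nu,\mu}\,q^{\mu-m}w_0^{\nu-n}g^{2n}=g\,\kappa_{\nu,\mu}\,q^{-m}y_0^{-n}.
\end{align*}
Now \eqref{crude} follows from \eqref{norm}, since $2+\pi^2/2<7$.
\end{proof}

Below and inside the window, the natural unit for component sizes is
\[
D=\frac1{4\eps^2}=\frac{2n}\lambda .
\]

\begin{Lemma}\label{lem:moments}
Suppose that $m/n\to\infty$ and $\liminf\lambda>0$. Fix $r\ge1$ and $\delta\in(0,1)$. Then, uniformly for $\nu\ge\delta D$,
\begin{equation}\label{kappa}
\kappa_\nu=\frac1{2\sqrt{\pi D}\,\nu^{3/2}}\exp\bigl(-(1+o(1))\,\nu/D\bigr).
\end{equation}
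Uniformly for $\nu_1,\dots,\nu_r\in[\delta D,\,10D\log n]$ with $s\le(1-\delta)n$,
\begin{equation}\label{moments}
\ex[N(\nu_1,\dots,\nu_r)]\sim\Bigl(1-\frac sn\Bigr)^{-3/2}\exp\Bigl(-\frac{(1+o(1))\,s^2}{D(n-s)}\Bigr)\prod_{j=1}^r(2n\kappa_{\nu_j}).
\end{equation}
\end{Lemma}

\begin{proof}
The assumptions imply that $t\to0$, $D\to\infty$ and $D=O(n)$. By \eqref{epsm} they also imply $m\le n\log n$ for large $n$, so $1/t=O(\log n)$. Formula \eqref{kappa} is Lemma~\ref{lem:power}$(i)$ with $k=\nu$ and $\ell=1-2\nu$.

To prove \eqref{moments}, extract the coefficient of $x^m$ in \eqref{exact} on the circle $|x|=q$. This gives
\begin{equation}\label{circle}
T_{n,m}\,q^my_0^n\,\ex[N(\nu_1,\dots,\nu_r)]=\frac{(2n)_r}{2\pi}\int_{-\pi}^\pi\chi(\theta)H(qe^{i\theta})\,d\theta,
\end{equation}
where
\begin{equation}\label{H1}
H(x)=\frac1{2n+1-r}\Bigl(\frac{1-x}4\Bigr)^n\,[w^{n-s}]\,K(x,w)^{2n+1-r}\prod_{j=1}^rK_{\nu_j}(x).
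\end{equation}
We split the integral into two parts.

{\bf Case $|\theta|\le n^{-1/3}$.} By \eqref{KQ}, and by \eqref{Lag} with $k=n-s$ and $\ell=2s+1-r$,
\[
H(x)=F_x(0)\,Q_{n-s,\,2s+1-r}(x)\prod_{j=1}^rQ_{\nu_j,\,1-2\nu_j}(x).
\]
Lemma~\ref{lem:power}, with a smaller $\delta$, applies to each factor $Q_{k,\ell}$, and $\ell^2\eps^2/k=O(\log n)$ for each of them. By part $(ii)$ of that lemma and by Lemma~\ref{lem:F}, $H(qe^{i\theta})\sim H(q)$ uniformly in this range. Since $\sigma\ge\sqrt n$, \eqref{chi} and \eqref{B} show that the range contributes $(1+o(1))(2n)_rBH(q)$ to \eqref{circle}. By part $(i)$,
\begin{equation}\label{Hq}
H(q)\sim\frac{\eps}{\sqrt\pi\,(n-s)^{3/2}}\exp\Bigl(-\frac{(1+o(1))\,s^2}{D(n-s)}\Bigr)\prod_{j=1}^r\kappa_{\nu_j}.
\end{equation}
In particular $BH(q)\ge n^{-O(1)}$.

{\bf Case $n^{-1/3}<|\theta|\le\pi$.} Let $x=qe^{i\theta}$ and $w=w_0e^{i\phi}$. At least one of $\phi$ and $2\phi+\theta$ is at distance $|\theta|/3$ or more from $2\pi\mathbb Z$. Since $w_0\sim t/4$, it follows that
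\[
|1+w+xw^2|\le1+w_0+qw_0^2-ct^2\theta^2 .
\]
Bounding the other terms of $K$ by their moduli, we get $|K(x,w)|\le g\exp(-ct^2\theta^2)$. Also $|K_\nu(x)|\le K_\nu(q)\le gw_0^{-\nu}$. So Cauchy's estimate on the circle $|w|=w_0$, applied to \eqref{H1}, yields
\[
|\chi(\theta)H(x)|\le y_0^nw_0^{-n}g^{2n+1}\exp(-cnt^2\theta^2)\le2\exp\bigl(-cn^{1/3}/\log^2n\bigr).
\]
This is negligible compared with $BH(q)$.

Thus \eqref{circle} is asymptotic to $(2n)^rBH(q)$. Dividing by \eqref{norm} and using \eqref{Hq}, we obtain \eqref{moments}.
\end{proof}

\begin{Theorem}[Below the window]\label{thm:sub}
Suppose that $m/n\to\infty$ and $\lambda\to\infty$. Then
\[
\frac{L_1}{2n(\log\lambda)/\lambda}\to1\quad\text{in probability}.
\]
\end{Theorem}

\begin{proof}
We must show that $L_1/(D\log\lambda)\to1$. With $z=\nu/D$, formula \eqref{kappa} becomes
\begin{equation}\label{z}
2n\kappa_\nu=\frac{\lambda}{2\sqrt\pi\,D}\,z^{-3/2}e^{-(1+o(1))z}.
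\end{equation}
If $s=O(D\log\lambda)$, then $s/n\to0$ and $s^2/(Dn)=O(\lambda^{-1}\log^2\lambda)\to0$. For such $s$, \eqref{moments} reduces to
\begin{equation}\label{indep}
\ex[N(\nu_1,\dots,\nu_r)]\sim\prod_{j=1}^r(2n\kappa_{\nu_j}).
\end{equation}
Fix $\eta\in(0,1)$, and let $X$ count the components with sizes between $(1-\eta)D\log\lambda$ and $D\log\lambda$. By \eqref{z} and \eqref{indep},
\[
\ex[X]=\lambda^{\eta+o(1)}\to\infty,\qquad\ex[X(X-1)]\sim\ex[X]^2 .
\]
By Chebyshev's inequality, whp $L_1\ge(1-\eta)D\log\lambda$.

For the upper bound, we first exclude components of size above $n/2$. Let $R$ be the size of the component of a uniformly random chord. By \eqref{z} and \eqref{indep},
\[
\pr(R=\nu)=\frac\nu n\,\ex[N(\nu)]\sim\frac1D\cdot\frac{e^{-z}}{\sqrt{\pi z}},
\]
uniformly for $z$ in compact subsets of $(0,\infty)$. The function $e^{-z}/\sqrt{\pi z}$ is a probability density, so $R/D$ is bounded in probability. As $D=o(n)$,
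\[
\pr(L_1>n/2)\le2\,\pr(R>n/2)\to0 .
\]
Next, $\kappa_\nu\le n^{-9}$ for $\nu>10D\log n$. By \eqref{crude}, whp there is no component of such a size. For the remaining $\nu\ge(1+\eta)D\log\lambda$, \eqref{moments} gives $\ex[N(\nu)]=O(n\kappa_\nu)$. By \eqref{z}, the sum of these expectations is at most $\lambda^{-\eta+o(1)}\to0$.
\end{proof}

\begin{Theorem}[Inside the window]\label{thm:crit}
Suppose that $\omega\to\omega_0\in\mathbb R$ in \eqref{omega}, so that $\lambda\to\lambda_0:=64\pi^{-3}e^{-\omega_0-\pi^2/2}$. Let $Z_1,Z_2,\dots$ be independent standard normal variables, let $\Sigma_j=Z_1^2+\dots+Z_j^2$ with $\Sigma_0=0$, and put
\[
V_j=\frac{\lambda_0}{\lambda_0+\Sigma_{j-1}}-\frac{\lambda_0}{\lambda_0+\Sigma_j},\qquad j\ge1 .
\]
Then $(L_1/n,L_2/n,\dots)$ converges in distribution, in the space $\ell^1$, to the decreasing rearrangement of $(V_1,V_2,\dots)$.
\end{Theorem}

\begin{proof}
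List the components by repeatedly choosing a uniformly random chord outside the components already listed. Let $R_1,R_2,\dots$ be their sizes, padded with zeros. Put $v_j=\nu_j/n$ and $s_j=v_1+\dots+v_j$, with $s_0=0$. Then
\[
\pr(R_1=\nu_1,\dots,R_r=\nu_r)=\ex[N(\nu_1,\dots,\nu_r)]\prod_{j=1}^r\frac{v_j}{1-s_{j-1}} .
\]
Apply Lemma~\ref{lem:moments} with $D\sim2n/\lambda_0$. Uniformly on compact subsets of the open simplex $\{v_1,\dots,v_r>0,\ s_r<1\}$, this probability is asymptotic to $n^{-r}$ times
\begin{equation}\label{density}
\Bigl(\frac{\lambda_0}{2\pi}\Bigr)^{r/2}(1-s_r)^{-3/2}\exp\Bigl(-\frac{\lambda_0s_r}{2(1-s_r)}\Bigr)\prod_{j=1}^r\frac{v_j^{-1/2}}{1-s_{j-1}} .
\end{equation}
We check that \eqref{density} is the density of $(V_1,\dots,V_r)$. This vector equals $(v_1,\dots,v_r)$ exactly when each $Z_j^2$ equals
\[
z_j=\frac{\lambda_0}{1-s_j}-\frac{\lambda_0}{1-s_{j-1}}=\frac{\lambda_0v_j}{(1-s_j)(1-s_{j-1})} .
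\]
The map $v\mapsto z$ is triangular, with Jacobian $\prod_j\lambda_0(1-s_j)^{-2}$. Multiplying this by $\prod_j(2\pi z_j)^{-1/2}e^{-z_j/2}$ gives \eqref{density}.

Since the limit is a probability density, $(R_1,\dots,R_r)/n$ converges in distribution to $(V_1,\dots,V_r)$ for every $r$. By Skorokhod's theorem we may assume that $R_j/n\to V_j$ almost surely for all $j$. As $\sum_jR_j/n=1=\sum_jV_j$, Scheff\'e's lemma gives convergence in $\ell^1$. Decreasing rearrangement does not increase $\ell^1$ distances, and the theorem follows.
\end{proof}

\begin{Remark}
By Aldous and Pitman \cite{AlP}, this limit is the state at time $-\frac12\log\lambda_0$ of the standard additive coalescent. All the $V_j$ are positive. So inside the window $L_j$ is of order $n$, in probability, for every fixed $j$.
\end{Remark}

To go above the window we use Section~\ref{sec:bounds}. Call a closed arc \emph{short} if it contains at most $n/2$ chords. For $1\le k\le n/2$ let $Y_k$ be the number of closed arcs with $k$ chords. By rotational symmetry, $\ex[Y_k]=2np_k$. Given two components, the second lies in a gap of the first, and the first lies in the complement of that gap. Both of these arcs are closed, and one of them is short. Hence
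\begin{equation}\label{short}
\text{all components, except at most one, lie in short closed arcs.}
\end{equation}

\begin{Theorem}[Above the window]\label{thm:super}
Uniformly for $2n\le m\le\binom n2$,
\[
\ex[n-L_1]=O\bigl(n^2/m+n\sqrt\lambda\bigr).
\]
In particular, if $\lambda\to0$, then $L_1/n\to1$ in probability.
\end{Theorem}

\begin{proof}
By \eqref{short}, $n-L_1\le\sum_{k\le n/2}kY_k$. By Lemma~\ref{lem:cuts} with $j=b=1$, the expectation of this sum is $O(n^2/m+\eps n^{3/2})$. For the last claim, note that $\lambda\to0$ forces $m/n\to\infty$.
\end{proof}

\begin{Theorem}\label{thm:cross}
If $m/n\to\infty$, then $(M_1/m)\big/(L_1/n)\to1$ in probability.
\end{Theorem}

\begin{proof}
Passing to subsequences, we may assume that $\lambda$ has a limit in $[0,\infty]$ and that one of the following two cases holds for all $n$.

{\bf Case $m\le n\log n$.} Here $L_1/\log n\to\infty$ in probability. For bounded $\lambda$ this follows from Theorems~\ref{thm:crit} and~\ref{thm:super}. For $\lambda\to\infty$ it follows from Theorem~\ref{thm:sub}, since $D\to\infty$ and $\max\{D,\lambda\}\ge\sqrt n$. By $K_{\nu,\mu}\le T_{\nu,\mu}$ and \eqref{upper},
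\[
\kappa_{\nu,\mu}\le g^{2\nu}\cdot\binom{\nu+\mu-1}{\nu-1}q^\mu(1-q)^\nu .
\]
Here $g\to1$ by Lemma~\ref{lem:F}. The second factor is the probability that a sum of $\nu$ independent geometric variables with mean $m/n\ge1$ equals $\mu$. Fix $\eta>0$. By Chernoff's bound, such a sum differs from $\nu m/n$ by more than $\eta\nu m/n$ with probability at most $2e^{-c\nu}$, where $c$ depends only on $\eta$. So, by \eqref{crude}, the expected number of components with $\nu\ge A\log n$ and $|\mu-\nu m/n|>\eta\nu m/n$ is at most
\[
2n^7\sum_{\nu\ge A\log n}e^{-(c-o(1))\nu}.
\]
This tends to $0$ if the constant $A$ is large enough.

{\bf Case $m>n\log n$.} Now $\eps=O(n^{-4})$ by \eqref{epsm}, and $L_1/n\to1$ in probability. If $L_1>n/2$, then the largest component is the exceptional one in \eqref{short}, and $m-M_1\le\sum_{k\le n/2}k^2Y_k$. By Lemma~\ref{lem:cuts}, this sum has expectation $O(n^2/m+\eps n^{5/2})=o(m)$.
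\end{proof}

Theorems~\ref{thm:sub}, \ref{thm:super} and~\ref{thm:cross}, together with \eqref{epsm}, give the following.

\begin{Corollary}\label{cor:main}
Suppose that $m/(n\log n)\to\alpha\in(0,\infty]$.
\begin{itemize}
\item If $\alpha<1/\pi^2$, then whp both $L_1$ and $M_1$ are $n^{\pi^2\alpha+o(1)}$.
\item If $\alpha>1/\pi^2$, then whp $L_1=(1-o(1))n$ and $M_1=(1-o(1))m$.
\end{itemize}
\end{Corollary}

\begin{Remark}
The first part is incompatible with \cite[Theorem 4.8]{AP}. That theorem relies on \cite[Lemma 4.2]{AP}, whose proof bounds a truncation $T_{\mu/\nu}(x,y)$ of $T(x,y)$ by a difference $\Sigma_1-\Sigma_2$ (in the notation used there). The sum $\Sigma_2$ is defined over $j>0$, but it is evaluated with the term $j=0$ included. This subtracts an extra $1$. The resulting upper bound for $T_{\mu/\nu}(x,y)$ is less than $1$ in the relevant range, and the rest of the argument depends on this. However, $T_{\mu/\nu}(x,y)$ is $1$ plus a sum of nonnegative terms. The enumerative results of \cite{AP} do not depend on that lemma.
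\end{Remark}

It remains to treat $m=O(n)$ and the second largest component. The lower bounds for both come from the next lemma.

\begin{Lemma}\label{lem:small}
Suppose that $m=\Omega(n)$, $m=o(n^{3/2})$, $1\le k=O(\log n)$ and $ny_0^kq^{k-1}\to\infty$. Then whp $L_2\ge k$.
\end{Lemma}

\begin{proof}
Fix a diagram with $k$ chords whose intersection graph is a path. Let $Y$ count the closed arcs that carry a copy of it. Distinct such arcs are the point sets of distinct components, so they are disjoint. Therefore
\[
\ex[Y]=2n\,\frac{T_{n-k,\,m-k+1}}{T_{n,m}},\qquad\ex[Y(Y-1)]=2n(2n-4k+1)\,\frac{T_{n-2k,\,m-2k+2}}{T_{n,m}} .
\]
Let $a,b=O(\log n)$. Replacing $(n,m)$ by $(n-a,m-b)$ changes $t$ by $O(m^{-1}\log n)$. By \eqref{logder}, it changes $\log\eps$ by $O(mn^{-2}\log n)=o(1)$. So Theorem~\ref{thm:count} gives
\[
\frac{T_{n-a,\,m-b}}{T_{n,m}}\sim4^{-a}\,\frac{(n-1)_a\,(m)_b}{(n+m-1)_{a+b}}\sim y_0^aq^b .
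\]
Thus $\ex[Y]\to\infty$ and $\ex[Y(Y-1)]\sim\ex[Y]^2$, and whp $Y\ge2$.
\end{proof}

\begin{Theorem}\label{thm:linear}
If $m=O(n)$, then whp $L_1=O(\log n)$. If $m=\Theta(n)$, then whp $L_1=\Theta(\log n)$.
\end{Theorem}

\begin{proof}
Here $q\le q_0$ for a constant $q_0<1$. Let
\[
\Lambda_q(u)=\frac{(1-q)F_q(u)^2}{4\cosh^2u}.
\]
By \eqref{Tou} and \eqref{TK}, $K(q,\Lambda_q(u))=F_q(u)$ for $u\ge0$. We have $\Lambda_q(0)=w_0\le1$ and, by \eqref{F'}, $\Lambda_q'(0)=-(1-q)g\eps<0$. By compactness there are constants $u_0<0$ and $c>0$ such that $\Lambda_q'\le-c$ on $[u_0,0]$ for all $q\in[0,q_0]$.

So $F_q\circ\Lambda_q^{-1}$ is analytic in a neighborhood of the interval $[w_0,\Lambda_q(u_0)]$, and it agrees with $K(q,\cdot)$ just to the left of $w_0$. The series $K(q,\cdot)$ has nonnegative coefficients. By Pringsheim's theorem, its radius of convergence exceeds $\Lambda_q(u_0)$. Hence $K(q,\Lambda_q(u_0))=F_q(u_0)=O(1)$, and
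\[
\kappa_\nu=O\bigl((w_0/\Lambda_q(u_0))^\nu\bigr)=O\bigl((1+c|u_0|)^{-\nu}\bigr).
\]
The upper bound now follows from \eqref{crude}. For the lower bound, apply Lemma~\ref{lem:small} with $k$ a sufficiently small multiple of $\log n$.
\end{proof}

\begin{Theorem}\label{thm:second}
Fix $k\ge2$ and suppose that $m=\Omega(n)$. If $m/n^{1+1/k}\to0$, then whp $L_2\ge k$. If $m/n^{1+1/k}\to\infty$, then whp $L_2<k$.
\end{Theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:small}, since $y_0=\Theta(n/m)$ and $q=\Theta(1)$. For the second, \eqref{short}, Lemma~\ref{lem:cuts} and \eqref{epsm} give
\[
\pr(L_2\ge k)\le2n\sum_{k\le l\le n/2}p_l=O\bigl(n(n/m)^k+n\eps\bigr)\to0 .\qedhere
\]
\end{proof}

\begin{Remark}
Thus $L_2$ is whp bounded as soon as $m\ge n^{1+\delta}$ for a fixed $\delta>0$. The order $n^{3/2}$ conjectured in \cite{AP} is the threshold for a stronger property, namely that every chord outside the giant component is isolated.
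\end{Remark}

\section{Concluding Remarks}\label{sec:concl}

Theorem~\ref{thm:sub} gives only the first-order size of the largest component below the window. The near independence in \eqref{indep} suggests Gumbel fluctuations on the scale $D$. To identify the centering one would need a sharper exponent in \eqref{kappa}. We have also not determined the size of the second largest component for $m$ above the window with $m=n^{1+o(1)}$.

Theorem~\ref{thm:count} stops at $m=o(n^{3/2})$, because beyond this point the factor $\Pi_x$ in \eqref{int} can no longer be replaced by $1$. An asymptotic formula for $T_{n,m}$ with $m=\Theta(n^2)$ would be of particular interest. In that range Theorem~\ref{thm:super} shows that the expected number of chords outside the giant component is bounded, and one may ask for the limiting probability that the diagram is connected.

Finally, Lemma~\ref{lem:fkg} compares the diagram with $m$ crossings to a weighted diagram, and not to the diagram with $m-1$ crossings. The problem, raised in \cite{AP}, of coupling the diagrams for consecutive values of $m$ in a monotone way remains open.

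\begin{thebibliography}{99}

\bibitem{Acan} H. Acan, On a uniformly random chord diagram and its intersection graph, arXiv:1501.01489.

\bibitem{AP} H. Acan, B. Pittel, Formation of a giant component in the intersection graph of a random chord diagram, arXiv:1406.2867. (Statements and numbering are quoted from the arXiv version.)

\bibitem{AlP} D. Aldous, J. Pitman, The standard additive coalescent, Ann. Probab. 26 (1998) 1703--1726.

\bibitem{AAR} G. E. Andrews, R. Askey, R. Roy, Special Functions, Cambridge University Press, 1999.

\bibitem{ABBL} M. Anshelevich, S. T. Belinschi, M. Bo\.zejko, F. Lehner, Free infinite divisibility for $q$-Gaussians, arXiv:1003.0935.

\bibitem{BFSS} C. Banderier, P. Flajolet, G. Schaeffer, M. Soria, Random maps, coalescing saddles, singularity analysis, and Airy phenomena, Random Structures Algorithms 19 (2001) 194--246.

\bibitem{CL} P. Chassaing, G. Louchard, Phase transition for parking blocks, Brownian excursion and coalescence, Random Structures Algorithms 21 (2002) 76--119.

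\bibitem{FN} P. Flajolet, M. Noy, Analytic combinatorics of chord diagrams, in: Formal Power Series and Algebraic Combinatorics (Moscow, 2000), Springer, 2000, 191--201.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets, Comm. Math. Phys. 22 (1971) 89--103.

\bibitem{ISV} M. E. H. Ismail, D. Stanton, G. Viennot, The combinatorics of $q$-Hermite polynomials and the Askey--Wilson integral, European J. Combin. 8 (1987) 379--392.

\bibitem{KM} I. Kortchemski, C. Marzouk, Simply generated non-crossing partitions, arXiv:1503.09174.

\bibitem{Lehner} F. Lehner, Free cumulants and enumeration of connected partitions, European J. Combin. 23 (2002) 1025--1031.

\bibitem{PR} V. Pilaud, J. Ru\'e, Analytic combinatorics of chord and hyperchord diagrams with $k$ crossings, arXiv:1307.6440.

\bibitem{Post} A. G. Postnikov, Introduction to Analytic Number Theory, American Mathematical Society, 1988.

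\bibitem{Riordan} J. Riordan, The distribution of crossings of chords joining pairs of $2n$ points on a circle, Math. Comp. 29 (1975) 215--222.

\bibitem{SE} P. R. Stein, C. J. Everett, On a class of linked diagrams II. Asymptotics, Discrete Math. 21 (1978) 309--318.

\bibitem{Touchard} J. Touchard, Sur un probl\`eme de configurations et sur les fractions continues, Canad. J. Math. 4 (1952) 2--25.

\end{thebibliography}

\end{document}
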